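\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Kdim}{\operatorname{K.dim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\mathrm{op}}
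\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\title{Krull dimension and descending chains over Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $R$ be a noncommutative Gorenstein ring of self-injective dimension $n$. We close the Krull filtration under the functors $\Ext^p(-,R)$ and prove that $\Ext^p(M,R)$ has dimension at most $n-p$ for the resulting filtration. It follows that the left and right Krull dimensions of $R$ are equal and at most $n$, unless these functors raise the Krull dimension of some module. With no extra hypothesis, we prove that every chain of submodules of a finitely generated $R$-module is countable. This is a noncommutative version of a theorem of Bass. It also holds over regular Noetherian rings and over Noetherian algebras with a dualizing complex.
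\end{abstract}
\maketitle

\section{Introduction}

In this paper a ring is called \emph{Noetherian} when it is Noetherian on both sides. Such a ring $R$ is \emph{Gorenstein of dimension $n$} if $\id_RR=\id_{R^{\op}}R=n<\infty$. The terms of the minimal injective resolution of ${}_RR$ are denoted by $E^p(R)$, and $\Kdim$ stands for Krull dimension in the sense of Gabriel and Rentschler.

Two theorems of Bass control descending chains in the commutative case. The first \cite{B1} describes all the terms $E^p(R)$ for a commutative Gorenstein ring of dimension $n$. It implies that $\Kdim R=n$, and that $\Kdim\Ext^p_R(M,R)\leq n-p$ for every finitely generated module $M$. The second \cite[Theorem~1.1]{B2} says that every chain of submodules of a finitely generated module over a commutative Noetherian ring is countable.

For noncommutative Gorenstein rings, Huang and Zhao \cite{HZ} recently proved that $E^n(R)$ has an essential socle, which settles a question of Iwanaga and Sato \cite{IS}. This is the part of the first theorem that concerns the top degree. It leaves the lower degrees untouched, and it places no restriction on the length of a descending chain.

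\begin{question}\label{ques}
Let $R$ be a Gorenstein ring of dimension $n$. Is $\Kdim R\leq n$? If this cannot be guaranteed, does the finiteness of $n$ restrict descending chains of one-sided ideals at all?
\end{question}

For rings of finite global dimension, the first question is a classical test problem; see \cite[Appendix]{GW}. The inequality has been established in the following cases, among others:
\begin{enumerate}
\item[(1)] $R$ is Auslander--Gorenstein (see \cite{Le,YZ});
\item[(2)] $R$ is a PI ring of global dimension $n$ \cite{GS};
\item[(3)] $R$ is fully bounded, has global dimension $n$, and contains an uncountable central subfield \cite{BW}.
\end{enumerate}
Concerning the second question, descending chains in noncommutative Noetherian modules were studied by Krause \cite{K}. Jategaonkar \cite{J} showed that a principal left ideal domain can contain descending chains of any prescribed ordinal length, so one-sided hypotheses give no restriction. We know of no earlier restriction that holds for all Gorenstein rings, or even for all Noetherian rings of finite global dimension.

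Krull dimension is defined by repeatedly factoring out the simple objects of the category of finitely generated modules. In Definition~\ref{def-delta} we do this for left and right modules together, and after each step we close up under the functors $\Ext^p(-,R)$. This gives a dimension function $\delta\leq\Kdim$, which equals $\Kdim$ over a commutative Gorenstein ring. Our first result extends the bound of Bass to all degrees.

\begin{theorem}\label{thm-A}
{\rm(Theorem~\ref{thm-dim} and Corollary~\ref{cor-dim})}
Let $R$ be a Gorenstein ring of dimension $n$.
\begin{enumerate}
\item[{\rm(1)}] If $M$ is a finitely generated left or right $R$-module and $0\leq p\leq n$, then
$$\delta(\Ext^p(M,R))\leq n-p.$$
\item[{\rm(2)}] Suppose that $\Kdim\Ext^p(M,R)\leq\Kdim M$ for all $p$ and all finitely generated left or right modules $M$ with $\Kdim M<n$. Then {\rm(1)} holds with $\Kdim$ in place of $\delta$, and
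$$\Kdim{}_RR=\Kdim R_R\leq n.$$
\end{enumerate}
\end{theorem}

No Auslander condition, polynomial identity or boundedness is assumed here. We do not prove $\Kdim R\leq n$ for all Gorenstein rings, so our answer to the first question is partial. What Theorem~\ref{thm-A} shows is that the inequality, and the left-right symmetry of Krull dimension, can fail only if duality raises the Krull dimension of some module of dimension less than $n$.

Our second result answers the second question in full generality.

\begin{theorem}\label{thm-B}
{\rm(Theorem~\ref{thm-count} and Corollary~\ref{cor-count})}
Let $R$ be a Gorenstein ring and $M$ a finitely generated $R$-module.
\begin{enumerate}
\item[{\rm(1)}] Every chain of submodules of $M$ is countable.
\item[{\rm(2)}] $M$ embeds in a product of countably many injective envelopes of simple modules.
\item[{\rm(3)}] Some countable transfinite power of the Jacobson radical of $R$ is zero.
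\end{enumerate}
For left modules, it suffices that $R$ is Noetherian and that $\id_{R^{\op}}R<\infty$, or that every finitely generated left module has finite G-dimension, or that $R$ is an algebra with a dualizing complex.
\end{theorem}

The condition $\id_{R^{\op}}R<\infty$ is strictly weaker than being Gorenstein, by an example of Shaul \cite{S}. The theorem of \cite{HZ} says that finitely generated submodules of $E^n(R)$ are finitely cogenerated; assertion (2) says that those of all other terms are countably cogenerated. Fang and Bell \cite{FB} have disproved Jacobson's conjecture, and assertion (3) is a transfinite form of it that survives for our rings. The bound of Krause and Lenagan \cite{KL} on transfinite powers of the radical depends on the Krull dimension, whereas (3) does not. Like the theorem of Bass, Theorem~\ref{thm-B} is automatic for algebras of countable dimension over a field.

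The method behind Theorem~\ref{thm-B} also gives a noncommutative form of the lemma of Bass that links consecutive terms of the minimal injective resolution (Theorem~\ref{thm-lemma}).

Both proofs develop an idea of \cite{HZ}: the ascending chain condition on the right, applied to the modules $\Ext^p_R(N,R)$, restricts descending families of left modules $N$. In particular, the choice of a maximal kernel in Proposition~\ref{prop-top} is taken from the proof of \cite[Theorem~3.2]{HZ}.

\section{Preliminaries}

From now on $R$ is a Noetherian ring. We write $\md R$ for the category of finitely generated left $R$-modules, and regard right modules as $R^{\op}$-modules. Complexes are indexed cohomologically. The symbol $\D(R^{\op})$ denotes the derived category of all right $R$-modules, and $(-)^*=\Hom(-,R)$.

If $R$ is Gorenstein, it is well known that $\RHom_R(-,R)$ and $\RHom_{R^{\op}}(-,R)$ are mutually inverse dualities between $\D^b(\md R)$ and $\D^b(\md R^{\op})$.

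Let $\cS\subseteq\md R$ and $\cS'\subseteq\md R^{\op}$ be Serre subcategories. We call $(\cS,\cS')$ a \emph{dual pair} if, for all $p\geq0$, the functor $\Ext^p_R(-,R)$ sends $\cS$ into $\cS'$ and $\Ext^p_{R^{\op}}(-,R)$ sends $\cS'$ into $\cS$. An intersection of dual pairs is a dual pair.

\begin{lemma}\label{lem-quot}
Let $R$ be Gorenstein and let $(\cS,\cS')$ be a dual pair. Then $\RHom(-,R)$ induces mutually inverse dualities between $\D^b(\md R/\cS)$ and $\D^b(\md R^{\op}/\cS')$. The $p$-th cohomology of the dual of a module $M$ is the image of $\Ext^p(M,R)$ in the quotient category.
\end{lemma}

\begin{proof}
Let $\D^b_{\cS}$ be the thick subcategory of $\D^b(\md R)$ consisting of the complexes with cohomology in $\cS$, and define $\D^b_{\cS'}$ similarly. These are generated by $\cS$ and $\cS'$, so the two dualities exchange them and descend to the Verdier quotients. By \cite[Theorem~3.2]{Mi}, the quotient functor induces an equivalence
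$$\D^b(\md R)/\D^b_{\cS}\simeq\D^b(\md R/\cS),$$
and the same holds on the right. The last assertion follows from the exactness of the quotient functors.
\end{proof}

\begin{definition}\label{def-delta}
Put $(\cK_{-1},\cK'_{-1})=(0,0)$. For $j\geq0$, let $(\cK_j,\cK'_j)$ be the smallest dual pair that contains $(\cK_{j-1},\cK'_{j-1})$ and all modules that become simple in $\md R/\cK_{j-1}$ or in $\md R^{\op}/\cK'_{j-1}$. For a finitely generated module $M$, let $\delta(M)$ be the least $j$ such that $M$ lies in $\cK_j$ (or in $\cK_j'$, for a right module). If there is no such $j$, put $\delta(M)=\infty$.
\end{definition}

Let $\cS_j$ and $\cS'_j$ consist of the finitely generated left and right modules, respectively, of Krull dimension at most $j$. Here $\Kdim0=-1$.

\begin{lemma}\label{lem-compare}
We have $\cS_j\subseteq\cK_j$ and $\cS_j'\subseteq\cK_j'$ for all $j$. If $(\cS_j,\cS_j')$ is a dual pair for every $j\leq m$, then these inclusions are equalities for $j\leq m$.
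\end{lemma}

\begin{proof}
By the definition of Krull dimension, $M\in\cS_j$ if and only if $M$ is Artinian in $\md R/\cS_{j-1}$. Since $M$ is Noetherian, this means that it has finite length there. So $\cS_j$ is the Serre subcategory generated by $\cS_{j-1}$ and the modules that are simple modulo $\cS_{j-1}$. The same is true on the right, and both assertions follow by induction on $j$.
\end{proof}

We turn to direct limits. A partially ordered set is \emph{countably directed} if each of its countable subsets has an upper bound.

\begin{lemma}\label{lem-directed}
Let $I$ be countably directed.
\begin{enumerate}
\item[{\rm(1)}] A direct limit of Noetherian modules indexed by $I$ is Noetherian.
\item[{\rm(2)}] If $I=\bigcup_{m\geq0}I_m$, then some $I_m$ is cofinal in $I$, and hence countably directed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $H=\varinjlim H_i$ is not Noetherian. Then there are elements $x_1,x_2,\dots\in H$ whose initial segments generate a strictly ascending chain of submodules. As $I$ is countably directed, all these elements lie in the image of a single $H_i$. That image is Noetherian, which is a contradiction.

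(2) Otherwise, choose for each $m$ an element $i_m$ that lies below no element of $I_m$. An upper bound of all the $i_m$ then belongs to no $I_m$.
\end{proof}

\begin{lemma}\label{lem-compact}
Let $S$ be a right Noetherian ring, and let $X$ be a complex of right $S$-modules with bounded and finitely generated cohomology. Let $(Y_i)$ be a direct system of complexes, all concentrated in degrees at least $a$. Then the natural map
$$\varinjlim\Hom_{\D(S^{\op})}(X,Y_i)\longrightarrow\Hom_{\D(S^{\op})}(X,\varinjlim Y_i)$$
is bijective.
\end{lemma}

\begin{proof}
Replace $X$ by a bounded above complex $P$ of finitely generated projective modules. If $Y$ is concentrated in degrees at least $a$, then each component of the complex $\Hom(P,Y)$ is a finite product of groups $\Hom(P^q,Y^r)$. Hence $\varinjlim\Hom(P,Y_i)\cong\Hom(P,\varinjlim Y_i)$. Now take $H^0$.
\end{proof}

A module $G\in\md R$ is \emph{totally reflexive} if it is reflexive and $\Ext^p(G,R)=0=\Ext^p(G^*,R)$ for all $p>0$. A module has \emph{G-dimension at most $n$} if it has a resolution of length at most $n$ by totally reflexive modules. This is the case if its projective dimension is at most $n$.

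We need a form of biduality that is functorial at the level of complexes.

\begin{lemma}\label{lem-bidual}
Fix $n\geq0$. There is a contravariant functor $F$ from $\md R$ to the category of complexes of right $R$-modules concentrated in degrees $0,\dots,n$, with $H^pF(M)=\Ext^p_R(M,R)$ for $0\le p\leq n$, together with a natural map
$$\theta_M:M\longrightarrow\Hom_{\D(R^{\op})}(F(M),R).$$
The map $\theta_M$ is bijective if $\id_{R^{\op}}R\leq n$, or if $M$ has G-dimension at most $n$.
\end{lemma}

\begin{proof}
Let $P(M)$ be the canonical free resolution of $M$. Thus $P_0(M)$ is free on the set $M$, the module $P_1(M)$ is free on the set $\Ker(P_0(M)\to M)$, and so on. This resolution is functorial in $M$. Put $F(M)=\tau^{\leq n}(P(M)^*)$. For $x\in M$, evaluation at the basis element $x$ of $P_0(M)$ is a chain map $P(M)^*\to R$. Let $\theta_M(x)$ be its restriction to $F(M)$. Clearly $\theta$ is natural.

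Let $Q\to M$ be a resolution by totally reflexive modules. The comparison map $P(M)\to Q$ induces a quasi-isomorphism $Q^*\to P(M)^*$. Under it, the evaluation map
\begin{equation}\label{eq-ev}
M\longrightarrow\Hom_{\D(R^{\op})}(P(M)^*,R)
\end{equation}
becomes $H^0$ of the canonical morphism $Q\to\RHom_{R^{\op}}(Q^*,R)$.

Suppose that $M$ has G-dimension at most $n$, and take $Q$ of length at most $n$. The terms of $Q^*$ are acyclic for $\Hom(-,R)$, so $\RHom_{R^{\op}}(Q^*,R)=Q^{**}\cong Q$, and \eqref{eq-ev} is bijective. Moreover, $F(M)\to P(M)^*$ is a quasi-isomorphism. Hence $\theta_M$ is bijective.

Suppose instead that $R_R$ has an injective resolution $L$ of length at most $n$, and take $Q$ to consist of finitely generated projective modules. Then $\Hom_{R^{\op}}(Q^*,L)\cong L\otimes_RQ$, and $Q\to L\otimes_RQ$ is a quasi-isomorphism. So \eqref{eq-ev} is again bijective. The complex $Z=\tau^{>n}(P(M)^*)$ is quasi-isomorphic to one concentrated in degrees greater than $n$, and such a complex has no non-zero chain map to $L$ or to $L[1]$. Therefore
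$$\Hom_{\D(R^{\op})}(Z,R)=0=\Hom_{\D(R^{\op})}(Z,R[1]).$$
It follows that restriction from $P(M)^*$ to $F(M)$ is bijective on morphisms to $R$, and so $\theta_M$ is bijective.
\end{proof}

\section{Main results}

We begin with a statement about the top degree of an arbitrary duality. It involves no injective or projective objects, so it can be applied to quotient categories.

\begin{proposition}\label{prop-top}
Let $\cA$ and $\cB$ be abelian categories in which every object is Noetherian. Let $D:\D^b(\cA)\to\D^b(\cB)$ and $D':\D^b(\cB)\to\D^b(\cA)$ be mutually inverse triangulated dualities. Suppose that, for some integer $p$,
$$H^q(DA)=0\quad\text{and}\quad H^q(D'B)=0\qquad\text{for all }q>p,\ A\in\cA,\ B\in\cB.$$
Put $T(A)=H^p(DA)$.
\begin{enumerate}
\item[{\rm(1)}] Every non-zero $A\in\cA$ has a non-zero subobject $V$ such that $V$ is simple or $T(V)=0$.
\item[{\rm(2)}] For every $A\in\cA$, the object $T(A)$ lies in the Serre subcategory of $\cB$ generated by the objects $T(S)$ with $S$ simple.
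\end{enumerate}
\end{proposition}

\begin{proof}
Since $H^{p+1}D$ vanishes on $\cA$, every inclusion $U\subseteq V$ in $\cA$ gives an exact sequence
\begin{equation}\label{eq-T}
T(V/U)\longrightarrow T(V)\longrightarrow T(U)\longrightarrow0.
\end{equation}

(1) As $T(A)$ is Noetherian, we can choose a non-zero subobject $V\subseteq A$ for which $\Ker(T(A)\to T(V))$ is maximal. Let $\lambda:U\to V$ be the inclusion of a non-zero subobject. The epimorphisms from $T(A)$ to $T(V)$ and to $T(U)$ have the same kernel, so $T(\lambda)$ is an isomorphism.

Put $B=T(V)$. If $B=0$, we are done, so assume that $B\neq0$. For $U\in\cA$, let $c_U:DU\to T(U)[-p]$ be the truncation morphism. It is natural in $U$, and $c_V\neq0$ because it induces the identity on $H^p$. For $\lambda$ as above, naturality gives
$$c_V=T(\lambda)^{-1}[-p]\circ c_U\circ D\lambda.$$
Apply $D'$, and put $Y=D'(B[-p])=(D'B)[p]$. We obtain a non-zero morphism
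$$g=D'(c_V):Y\longrightarrow D'DV\cong V$$
that factors through every non-zero subobject $U$ of $V$.

By hypothesis $H^q(Y)=0$ for $q>0$, so $\Hom(Y,V)\cong\Hom_{\cA}(H^0(Y),V)$. Hence $W=\im H^0(g)$ is non-zero, and it is contained in every non-zero subobject of $V$. In particular, $W$ is contained in each of its own non-zero subobjects. Thus $W$ is a simple subobject of $A$.

(2) By Noetherian induction, we may assume that $A\neq0$ and that the assertion holds for all proper quotients of $A$. Take $V\subseteq A$ as in (1). The assertion holds for $V$ and for $A/V$, so it holds for $A$ by \eqref{eq-T}.
\end{proof}

Taking $\cA=\md R$ and $p=n$ in (1) recovers \cite[Theorem~3.2]{HZ}, because $\Ext^n_R(V,R)\neq0$ for every non-zero submodule $V$ of $E^n(R)$ \cite[Lemma~2.3]{HZ}. Assertion (2) allows us to remove the top degree and repeat the argument.

\begin{theorem}\label{thm-dim}
Let $R$ be a Gorenstein ring of dimension $n$.
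\begin{enumerate}
\item[{\rm(1)}] We have $\delta(\Ext^p(M,R))\leq n-p$ for $0\leq p\leq n$ and every finitely generated left or right $R$-module $M$.
\item[{\rm(2)}] Every object of $\md R/\cK_{n-1}$ and of $\md R^{\op}/\cK'_{n-1}$ has finite length.
\item[{\rm(3)}] Every non-zero injective $R$-module of flat dimension $p$ has a non-zero finitely generated submodule $U$ with $\delta(U)\leq n-p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (1) for $p\geq1$, on both sides at once, by descending induction on $p$. Put $j=n-p$, and let
$$\cA=\md R/\cK_{j-1},\qquad\cB=\md R^{\op}/\cK'_{j-1}.$$
Every object of these categories is Noetherian, and Lemma~\ref{lem-quot} gives a duality between their bounded derived categories. Let $q>p$. The module $\Ext^q(M,R)$ is zero if $q>n$. Otherwise it has $\delta$-dimension at most $n-q\leq j-1$, by the induction hypothesis. In either case it vanishes in the quotient category. Hence Proposition~\ref{prop-top} applies.

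A simple object of $\cA$ is the image of a module $S\in\cK_j$, and $\Ext^p_R(S,R)\in\cK'_j$ because $(\cK_j,\cK_j')$ is a dual pair. The objects of $\cB$ represented by modules in $\cK_j'$ form a Serre subcategory, whose preimage in $\md R^{\op}$ is $\cK_j'$. So Proposition~\ref{prop-top}(2) gives $\Ext^p_R(M,R)\in\cK'_j$ for every $M\in\md R$. The argument for right modules is symmetric.

Now put $\cA=\md R/\cK_{n-1}$ and $\cB=\md R^{\op}/\cK'_{n-1}$. By what we have proved, the dual of an object of either category has cohomology only in degree $0$. Thus the duality of Lemma~\ref{lem-quot} restricts to a duality between the abelian categories $\cA$ and $\cB$. It exchanges subobjects and quotients, so every object of $\cA$ or $\cB$ is Artinian as well as Noetherian. This proves (2). Consequently $\cK_n=\md R$ and $\cK'_n=\md R^{\op}$, which is the case $p=0$ of (1).

For (3), let $E$ be a non-zero injective left module of flat dimension $p$. Choose $N\in\md R^{\op}$ with $\Tor^R_p(N,E)\neq0$. By \cite[Theorem~3.2.13]{EJ},
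$$\Tor_p^R(N,E)\cong\Hom_R(\Ext^p_{R^{\op}}(N,R),E).$$
Hence $p\le n$, and $E$ contains a non-zero quotient of $\Ext^p_{R^{\op}}(N,R)$. Now apply (1). Right modules are treated in the same way.
\end{proof}

\begin{corollary}\label{cor-dim}
Let $R$ be a Gorenstein ring of dimension $n$. Suppose that
$$\Kdim\Ext^p(M,R)\leq\Kdim M$$
for all $p$ and all finitely generated left or right modules $M$ with $\Kdim M<n$. Then $\Kdim{}_RR=\Kdim R_R\leq n$, and assertions {\rm(1)} and {\rm(3)} of Theorem~\ref{thm-dim} hold with $\Kdim$ in place of $\delta$.
\end{corollary}

\begin{proof}
The hypothesis says that $(\cS_j,\cS'_j)$ is a dual pair for $j<n$. By Lemma~\ref{lem-compare}, we have $(\cK_j,\cK_j')=(\cS_j,\cS_j')$ for $j<n$. Theorem~\ref{thm-dim}(2) now says that every finitely generated module has Krull dimension at most $n$. Hence $\delta=\Kdim$. Finally, for $j<n$ we have ${}_RR\in\cS_j$ if and only if $R_R\in\cS'_j$, since these two modules are dual to each other.
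\end{proof}

For example, the hypothesis holds when $R$ is a module-finite algebra over a commutative Noetherian ring $\Lambda$. In that case Krull dimension can be computed over $\Lambda$, and the $\Lambda$-annihilator of $M$ annihilates $\Ext^p(M,R)$. If $R$ itself is commutative, Theorem~\ref{thm-dim}(3) becomes the inequality $\operatorname{ht}P+\dim R/P\leq n$ for prime ideals $P$.

We now consider chains. Let $(A_i)_{i\in I}$ be an inverse system over a directed set, with transition maps $f_{ij}:A_j\to A_i$ and projections $\pi_i:\varprojlim A_i\to A_i$. We call it \emph{essentially constant} if some $\pi_i$ is injective, and for every $i$ there is $j\geq i$ with $\im f_{ij}=\im\pi_i$. This can be checked on any cofinal subset of $I$. A family of submodules that is directed by reverse inclusion is essentially constant if and only if it has a least member.

\begin{proposition}\label{prop-const}
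Let $S$ be a right Noetherian ring. Let $(X_i)_{i\in I}$ be a direct system of complexes of right $S$-modules, all concentrated in one finite interval of degrees. Suppose that each $X_i$ and $X=\varinjlim X_i$ have finitely generated cohomology. Then, for every $C\in\D(S^{\op})$, the inverse system
$$A_i=\Hom_{\D(S^{\op})}(X_i,C)$$
is essentially constant.
\end{proposition}

\begin{proof}
Write $t_{ji}:X_i\to X_j$ and $u_i:X_i\to X$ for the structure maps. All equalities of morphisms below hold in $\D(S^{\op})$.

By the surjectivity in Lemma~\ref{lem-compact}, applied to $X$, there are $i_0\in I$ and $s:X\to X_{i_0}$ with $u_{i_0}s=1_X$. For $i\geq i_0$ put $s_i=t_{ii_0}s$. Then
\begin{equation}\label{eq-section}
u_is_i=1_X.
\end{equation}
The endomorphisms $1$ and $s_iu_i$ of $X_i$ become equal after composition with $u_i$. By the injectivity in Lemma~\ref{lem-compact}, applied to $X_i$, there is $j\geq i$ such that
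\begin{equation}\label{eq-factor}
t_{ji}=t_{ji}s_iu_i=s_ju_i.
\end{equation}

Put $A=\Hom_{\D(S^{\op})}(X,C)$. The morphisms $u_i$ induce compatible maps $\rho_i:A\to A_i$. For $i\geq i_0$, the map $\rho_i$ is injective by \eqref{eq-section}, and the image of $A_j\to A_i$ equals $\im\rho_i$ by \eqref{eq-factor}.

It remains to identify $A$ with the limit. Let $(a_i)\in\varprojlim A_i$. For $i\geq i_0$ we have $a_i=\rho_i(b_i)$ for a unique $b_i\in A$. By compatibility and uniqueness, $b_i$ does not depend on $i$. Thus $A\cong\varprojlim A_i$, with projections $\rho_i$, and the system is essentially constant.
\end{proof}

\begin{corollary}\label{cor-criterion}
Suppose that $\id_{R^{\op}}R\leq n$. Let $\cF$ be a family of submodules of a module $M\in\md R$, directed by reverse inclusion. Then $\cF$ has a least member if and only if the right $R$-module
$$\varinjlim_{N\in\cF}\Ext^p_R(N,R)$$
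is finitely generated for $0\leq p\leq n$.
\end{corollary}

\begin{proof}
If $N_0$ is the least member, then the direct limit is $\Ext^p_R(N_0,R)$, which is finitely generated. For the converse, apply Proposition~\ref{prop-const} to the complexes $F(N)$ of Lemma~\ref{lem-bidual} and to $C=R$. The maps $\theta_N$ identify the resulting inverse system with $\cF$.
\end{proof}

Over a countably directed index set, the finite generation of the direct limits is automatic. This is the reason for the next theorem.

\begin{theorem}\label{thm-count}
Let $R$ be a Noetherian ring that satisfies one of the following conditions:
\begin{enumerate}
\item[{\rm(a)}] $\id_{R^{\op}}R<\infty$;
\item[{\rm(b)}] every finitely generated left $R$-module has finite G-dimension, for example finite projective dimension;
\item[{\rm(c)}] $R$ is an algebra over a field $k$, and for some right Noetherian $k$-algebra $S$ there is a dualizing complex over $(R,S)$ in the sense of \cite[Definition~1.1]{YZ}.
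\end{enumerate}
Then every inverse system in $\md R$ with a countably directed index set is essentially constant. In particular, its limit is finitely generated.
\end{theorem}

\begin{proof}
Let $(M_i)_{i\in I}$ be such a system.

In case (a), put $n=\id_{R^{\op}}R$. In case (b), Lemma~\ref{lem-directed}(2) allows us to pass to a cofinal subset of $I$ on which the G-dimension of $M_i$ is bounded by some $n$. In both cases, put $S=R$ and $C=R$, and let $X_i=F(M_i)$, with $F$ as in Lemma~\ref{lem-bidual}.

In case (c), let $C$ be a dualizing complex, represented by a bounded below complex of injective $R\otimes_kS^{\op}$-modules. Its terms are injective over $R$. By \cite[Proposition~1.3]{YZ}, the functors $\RHom_R(-,C)$ and $\RHom_{S^{\op}}(-,C)$ are mutually inverse dualities between the derived categories of complexes with bounded, finitely generated cohomology. As $C$ has finite injective dimension over $R$, there is $b$ such that $H^p\Hom_R(M,C)=0$ for all $p>b$ and all modules $M$. Put $X_i=\tau^{\leq b}\Hom_R(M_i,C)$.

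In all three cases, $(X_i)$ is a direct system of complexes of right $S$-modules, concentrated in one finite interval of degrees. Each $X_i$ has finitely generated cohomology, and there is an isomorphism of inverse systems
$$M_i\cong\Hom_{\D(S^{\op})}(X_i,C).$$
The modules $H^p(\varinjlim X_i)=\varinjlim H^p(X_i)$ are Noetherian by Lemma~\ref{lem-directed}(1). Hence $(M_i)$ is essentially constant by Proposition~\ref{prop-const}. Its limit embeds in some $M_i$, so it is finitely generated.
\end{proof}

Let $J$ be the Jacobson radical of $R$. For a left module $M$, define $J^0M=M$, $J^{\alpha+1}M=J(J^\alpha M)$, and $J^\lambda M=\bigcap_{\alpha<\lambda}J^\alpha M$ for limit ordinals $\lambda$.

\begin{corollary}\label{cor-count}
Let $R$ be as in Theorem~\ref{thm-count}, and let $M\in\md R$.
\begin{enumerate}
\item[{\rm(1)}] Every chain of submodules of $M$ is countable.
\item[{\rm(2)}] Every family of submodules of $M$ has a countable subfamily with the same intersection.
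\item[{\rm(3)}] $M$ embeds in a product of countably many injective envelopes of simple modules.
\item[{\rm(4)}] $J^\alpha M=0$ for some countable ordinal $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Since $M$ is Noetherian, a chain of submodules is well-ordered by reverse inclusion. An uncountable chain therefore contains a strictly descending sequence indexed by $\omega_1$. This sequence is countably directed and has no least member, contrary to Theorem~\ref{thm-count}.

(2) The intersections of the countable subfamilies form a family that is countably directed by reverse inclusion. By Theorem~\ref{thm-count} it has a least member, which is the intersection of the whole family.

(3) For $0\neq x\in M$, choose a submodule $N_x$ that is maximal among those not containing $x$. Then $M/N_x$ has a simple essential submodule, and $\bigcap_xN_x=0$. By (2), countably many of the $N_x$ already have zero intersection.

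(4) By Nakayama's lemma, $J^{\alpha+1}M\neq J^\alpha M$ whenever $J^\alpha M\neq0$. Now apply (1).
\end{proof}

As a final application, we relate consecutive terms of the minimal injective resolution. In the commutative case, \cite[Lemma~3.1]{B1} passes from a prime occurring in $E^p(R)$ to a strictly larger prime occurring in $E^{p+1}(R)$; see \cite{GN} for module-finite algebras. In general, proper factors of uniform modules take the place of larger primes.

\begin{theorem}\label{thm-lemma}
Let $R$ be a Gorenstein ring of dimension $n$, and let $E$ be an indecomposable injective left $R$-module with zero socle. Then there is an integer $p$ with $0\leq p<n$ such that
\begin{enumerate}
\item[{\rm(1)}] $E$ is isomorphic to a direct summand of $E^p(R)$;
\item[{\rm(2)}] every non-zero finitely generated submodule $V$ of $E$ has a submodule $W$, with $0\neq W\neq V$, such that $V/W$ embeds in $E^{p+1}(R)$.
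\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cF$ be the family of non-zero finitely generated submodules of $E$. As $E$ is uniform, $\cF$ is directed by reverse inclusion, and the members contained in any fixed one are cofinal. As $E$ has zero socle, $\cF$ has no least member. By Corollary~\ref{cor-criterion}, there is $p$ such that
$$H=\varinjlim_{V\in\cF}\Ext^p_R(V,R)$$
is not finitely generated.

Choose a class in some $\Ext^p_R(V,R)$ with non-zero image in $H$, and represent it by a homomorphism $\varphi:V\to E^p(R)$. The class restricts to zero on $\Ker\varphi$, so $\Ker\varphi\notin\cF$. Thus $\varphi$ is injective. Since $E$ is an injective envelope of $V$, we obtain (1).

Now let $V\in\cF$ be arbitrary. The module $\Ext^p_R(V,R)$ is finitely generated, so it does not map onto $H$. Hence there is a non-zero submodule $U\subseteq V$ for which $\Ext^p_R(V,R)\to\Ext^p_R(U,R)$ is not surjective. Then $\Ext^{p+1}_R(V/U,R)\neq0$. It follows that $p<n$, and that there is a non-zero homomorphism $V/U\to E^{p+1}(R)$. The preimage $W\subseteq V$ of its kernel satisfies (2).
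\end{proof}

\begin{remark}
The hypotheses and the conclusion of Theorem~\ref{thm-count} are sharp in the following senses.

(1) The right Noetherian hypothesis cannot be dropped. For every ordinal $\alpha$, Jategaonkar \cite{J} constructed a local principal left ideal domain whose Jacobson radical has non-zero $\alpha$-th power. Every left module over such a ring has projective dimension at most one.

(2) There are Noetherian localizations of polynomial rings over a field with arbitrarily large Krull dimension \cite{GR,Gu}. A finitely generated module over such a ring arises by flat base change from a polynomial ring in finitely many variables, so condition (b) holds. These rings contain descending chains of any prescribed countable length \cite{B2}. Thus, under condition (b), the word ``countable'' cannot be improved, and no bound on the Krull dimension follows.
\end{remark}

\begin{thebibliography}{99}

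\bibitem{B1} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{B2} H.~Bass, \emph{Descending chains and the Krull ordinal of commutative Noetherian rings}, J. Pure Appl. Algebra \textbf{1} (1971), 347--360.

\bibitem{BW} K.A.~Brown and R.B.~Warfield, Jr., \emph{Krull and global dimensions of fully bounded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{92} (1984), 169--174.

\bibitem{EJ} E.E.~Enochs and O.M.G.~Jenda, \emph{Relative Homological Algebra}, Vol.~1, 2nd ed., de Gruyter Expositions in Math. \textbf{30}, Walter de Gruyter, Berlin, 2011.

\bibitem{FB} J.~Fang and J.~Bell, \emph{A counterexample to Jacobson's conjecture}, arXiv:2612.17947.

\bibitem{GS} K.R.~Goodearl and L.W.~Small, \emph{Krull versus global dimension in Noetherian P.I. rings}, Proc. Amer. Math. Soc. \textbf{92} (1984), 175--178.

\bibitem{GW} K.R.~Goodearl and R.B.~Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., London Math. Soc. Student Texts \textbf{61}, Cambridge Univ. Press, Cambridge, 2004.

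\bibitem{GR} R.~Gordon and J.C.~Robson, \emph{Krull Dimension}, Mem. Amer. Math. Soc. \textbf{133} (1973).

\bibitem{GN} S.~Goto and K.~Nishida, \emph{Towards a theory of Bass numbers with application to Gorenstein algebras}, Colloq. Math. \textbf{91} (2002), 191--253.

\bibitem{Gu} T.H.~Gulliksen, \emph{The Krull ordinal, coprof, and Noetherian localizations of large polynomial rings}, Amer. J. Math. \textbf{96} (1974), 324--339.

\bibitem{HZ} Z.Y.~Huang and T.W.~Zhao, \emph{The socle of the last term in a minimal injective resolution II}, arXiv:2611.32486.

\bibitem{IS} Y.~Iwanaga and H.~Sato, \emph{On Auslander's $n$-Gorenstein rings}, J. Pure Appl. Algebra \textbf{106} (1996), 61--76.

\bibitem{J} A.V.~Jategaonkar, \emph{A counter-example in ring theory and homological algebra}, J. Algebra \textbf{12} (1969), 418--440.

\bibitem{K} G.~Krause, \emph{Descending chains of submodules and the Krull-dimension of Noetherian modules}, J. Pure Appl. Algebra \textbf{3} (1973), 385--397.

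\bibitem{KL} G.~Krause and T.H.~Lenagan, \emph{Transfinite powers of the Jacobson radical}, Comm. Algebra \textbf{7} (1979), 1--8.

\bibitem{Le} T.~Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem{Mi} J.-I.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra \textbf{141} (1991), 463--483.

\bibitem{S} L.~Shaul, \emph{Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.

\bibitem{YZ} A.~Yekutieli and J.J.~Zhang, \emph{Rings with Auslander dualizing complexes}, J. Algebra \textbf{213} (1999), 1--51.

\end{thebibliography}
\end{document}
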